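# Max-sum matchings beyond the plane: the optimal Fingerhut constant in dimensions at least seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a perfect matching of maximum total Euclidean length on a finite set in $\mathbb R^d$, $d\ge7$. We prove that some point $o$ satisfies $|a-o|+|b-o|\le\sqrt{2d/(d+1)}\,|a-b|$ for all $ab\in M$, and that this constant is optimal. For $3\le d\le6$ we obtain the constant belonging to dimension $d+1$. We also find the optimal constant for $2n$ points in unrestricted dimension, and we prove the red–blue version in Hilbert space with the optimal constant $\sqrt2$. Finally, we show that the diametral balls of $M$, which always share a point in the plane, need not do so in $\mathbb R^3$.

## 1. Introduction

A *max-sum matching* of $2n$ points is a perfect matching that maximizes the sum of the Euclidean lengths of its edges. Points are labelled and may coincide. Let $\varphi(d)$ be the least $\lambda$ such that every max-sum matching $M$ in $\mathbb R^d$ admits a point $o$ with

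$$|a-o|+|b-o|\le\lambda\,|a-b|\qquad\text{for all }ab\in M. \tag{1}$$

Put $J_k=\sqrt{2k/(k+1)}$.

### Previous results

Fingerhut conjectured in 1995 that $\varphi(2)=2/\sqrt3=J_2$, and Eppstein proved $\varphi(2)\le5/2$ [5]. Bereg, Chacón-Rivera, Flores-Peñaloza, Huemer, Pérez-Lantero and Seara [1] proved that the disks whose diameters are the edges of a planar max-sum matching have a common point. They deduced $\varphi(2)\le\sqrt2$.

Barabanshchikova and Polyanskii then proved Fingerhut's conjecture [2]. They also showed that the open disks intersect when the points are distinct [3]. Pérez-Lantero and Seara [7] proved (1) with $\lambda=\sqrt2$ for planar red–blue max-sum matchings.

These results are all planar. For $d\ge3$, the only bound on $\varphi(d)$ that I know from the literature is $\sqrt5$, whose proof in [1] works in every dimension. Polyanskii's survey [9, §4.2] lists two open problems about higher dimensions.

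* **Q1** (also [8, Problem 9.3]). Do the diametral balls of a max-sum matching have a common point in every dimension?
* **Q2.** Does (1) hold with $\lambda=\sqrt2$ for red–blue max-sum matchings in Hilbert space?

### New results

**Theorem 1.** *Let $M$ be a max-sum matching of $2n\ge4$ points in $\mathbb R^d$. A point $o$ satisfying (1) exists in each of the following cases:*

* *(a) $\lambda=J_d$ and $d\ge7$;*
* *(b) $\lambda=J_{d+1}$ and $d\ge2$;*
* *(c) $\lambda=J_{2n-1}=\sqrt{2-1/n}$ and $d$ is arbitrary.*

*The constant in (a) is optimal. The constant in (c) is optimal when $d\ge2n-1$. Moreover,*

$$\varphi(d)=\sqrt{\frac{2d}{d+1}}\quad(d\ge7),\qquad J_d\le\varphi(d)\le J_{d+1}\quad(3\le d\le6).$$

Thus the planar $\sqrt2$ bound of [1] holds in every dimension, with a strictly smaller constant. I expect that $\varphi(d)=J_d$ also for $3\le d\le 6$, but I do not prove this.

Summing (1) over $M$ shows that, for $d\ge7$, the shortest star joining a point of space to all the given points is at most $J_d$ times as long as $M$. This is also sharp. The planar case is a theorem of Fekete and Meijer [6].

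The next two theorems answer Q2 positively and Q1 negatively.

**Theorem 2.** *Let $a_1,\dots,a_n$ be red points and $b_1,\dots,b_n$ blue points in a real Hilbert space. If $M=\{a_ib_i\}$ has maximum total length among red–blue perfect matchings, then (1) holds for some $o$ with $\lambda=\sqrt2$. This constant is optimal.*

**Theorem 3.** *There are six distinct points in $\mathbb R^3$ with a unique max-sum matching whose three closed diametral balls have no common point.*

So the disk theorem of [1] does not extend to any dimension $d\geq3$, although its consequence for ellipses does.

### Method

Minimizing a maximum of convex functions and using the balance condition at the minimizer is the approach of [2, 3, 8]. Attaching radii to the endpoints of the matching appears in [3]. Identity (6) below is the classical computation behind Jung's theorem, in its version for pairwise intersecting balls.

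The new ingredient is the treatment of the odd sets in Edmonds' duality theorem. They give a family of radii parametrized by a tree (§2). If every member of the family failed, each point of the tree would receive a preferred direction (§§3–4). These directions would be too consistent to exist on a finite tree (§5).

## 2. A tree of radii

Let $X$ be the set of $2n\ge 4$ points, and let $\bar x$ be the partner of $x$ in $M$. A set *separates* two points if it contains exactly one of them. A family of sets is *laminar* if any two members are disjoint or nested.

We use linear programming duality for Edmonds' perfect matching polytope, in the standard form with laminar support ([4]; see [10, Chapters 25–26]). Together with complementary slackness, it gives the following.

> There are real numbers $r_x$ $(x\in X)$, a laminar family $\mathcal L$ of odd sets $S\subset X$ with $3\le|S|\le2n-3$, and numbers $h_S>0$ $(S\in\mathcal L)$ such that
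> $$|x-y|\le r_x+r_y-\sum_{S\in\mathcal L\text{ separating }x,y}h_S\qquad(x\ne y).$$
> Equality holds for $xy\in M$, and each $S\in\mathcal L$ separates exactly one pair of $M$.

(Dual variables for sets of size $1$ or $2n-1$ can be absorbed into the $r_x$.)

Form a tree $T$ with node set $\mathcal L\cup\{X\}$ by joining each $S\in\mathcal L$ to the smallest node properly containing it, using an edge of length $h_S$. We regard edges as intervals, so $T$ is a compact metric space. Write $\delta$ for its metric and $[t,t']$ for the path from $t$ to $t'$. Let $\pi x$ be the smallest node containing $x$. Then

$$|x-y|\le r_x+r_y-\delta(\pi x,\pi y)\quad(x\neq y),\qquad\text{with equality if }y=\bar x. \tag{2}$$

Each edge of $T$ lies on the path $[\pi x,\pi\bar x]$ for exactly one pair of $M$. Each side of an edge carries at least three points of $X$, and hence a whole pair of $M$.

Fix $\varepsilon>0$. For $R\in T$, let $\tau_x=\tau_x(R)$ be the point of $[\pi x,\pi\bar x]$ nearest to $R$. Define

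$$\rho_x=\rho_x(R)=r_x-\delta(\pi x,\tau_x)+\varepsilon .$$

These functions are continuous in $R$. By (2),

$$\rho_x+\rho_{\bar x}=|x-\bar x|+2\varepsilon, \tag{3}$$

$$|x-y|-\rho_x-\rho_y\le\delta(\pi x,\tau_x)+\delta(\pi y,\tau_y)-\delta(\pi x,\pi y)\qquad(x\ne y). \tag{4}$$

A *branch at $R$* is a component of $T\setminus\{R\}$. We say that $x\in X$ lies in a branch if $\pi x$ does. Call $x$ and $y$ *linked* if $|x-y|\le\rho_x+\rho_y$.

**Lemma 4.** *All $\rho_x$ are positive. If $x$ lies in a branch at $R$ and $y$ does not lie in that branch, then $x$ and $y$ are linked.*

*Proof.* Given $x$, choose another pair $y\bar y\in M$ such that $\pi\bar x$ lies on both $[\pi x,\pi y]$ and $[\pi x,\pi\bar y]$. If $\pi x=\pi\bar x$, any other pair works. Otherwise take a pair beyond the last edge of $[\pi x,\pi\bar x]$. By (2) and the triangle inequalities in $\mathbb R^d$ and $T$,

$$r_y+r_{\bar y}-\delta(\pi y,\pi\bar y)\le|x-y|+|x-\bar y|\le2r_x+r_y+r_{\bar y}-2\delta(\pi x,\pi\bar x)-\delta(\pi y,\pi\bar y).$$

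Thus $r_x\ge\delta(\pi x,\pi\bar x)$, and so $\rho_x\ge\varepsilon$.

In the second statement, $R\in[\pi x,\pi y]$. Since $\delta(\pi x,\tau_x)\le\delta(\pi x,R)$, and likewise for $y$, the right side of (4) is nonpositive. ∎

Define

$$\Lambda(R)=\min_{o\in\mathbb R^d}\ \max_{x\in X}\frac{|x-o|}{\rho_x(R)} .$$

Let $\lambda$ be as in one of the cases of Theorem 1. It suffices to prove that $\Lambda(R)\le\lambda$ for some $R$. Indeed, (3) then gives a point $o_\varepsilon$ with

$$|x-o_\varepsilon|+|\bar x-o_\varepsilon|\le\lambda(|x-\bar x|+2\varepsilon)\qquad(x\in X).$$

These points stay bounded as $\varepsilon\to0$, and any limit point satisfies (1).

**Assume for contradiction that $\Lambda(R)>\lambda$ for every $R\in T$.** In all three cases $\lambda^2\ge3/2$. Hence $s:=1/\Lambda(R)$ satisfies $s^2<2/3$.

## 3. Balanced measures and their directions

The function $o\mapsto\max_x|x-o|^2/\rho_x^2$ is strictly convex, so the minimizer $o=o(R)$ is unique. It lies in the convex hull of $X$. By uniqueness and compactness, $o(R)$ and $\Lambda=\Lambda(R)$ are continuous in $R$.

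Call $x$ *active* if $|x-o|=\Lambda\rho_x$, and in that case put $u_x=(x-o)/|x-o|$. Let $Q(R)$ be the polytope of probability vectors $\nu$ on $X$ that are supported on active points and satisfy

$$\sum_x\nu_xu_x=0 .$$

It is nonempty, since otherwise a small move of $o$ would decrease its distance to every active point. By continuity, if $R_j\to R$, $\nu^j\in Q(R_j)$ and $\nu^j\to\nu$, then $\nu\in Q(R)$.

For $x,y\in X$ define the following continuous functions of $R$:

$$\kappa_x=\frac1{\rho_x},\qquad E(x,y)=\kappa_x\kappa_y|x-y|,$$

$$L(x,y)=E(x,y)+\kappa_x+\kappa_y,\qquad e(x,y)=\frac{\kappa_x}{\kappa_y}+\frac{\kappa_y}{\kappa_x}-2\ge0 .$$

For active $x,y$ we have $|x-y|=\Lambda|\rho_xu_x-\rho_yu_y|$. Expanding squares gives

$$E(x,y)=\Lambda\,|\kappa_xu_x-\kappa_yu_y|.$$

So on active points, both $E$ and $L$ satisfy the triangle inequality, and $|\kappa_x-\kappa_y|\le sE(x,y)$. Also,

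$$|\kappa_xu_x-\kappa_yu_y|^2=(\kappa_x-\kappa_y)^2+\kappa_x\kappa_y|u_x-u_y|^2\ge\tfrac14(\kappa_x+\kappa_y)^2|u_x-u_y|^2 .$$

Consequently, linked active points satisfy

$$E(x,y)\le\kappa_x+\kappa_y\qquad\text{and}\qquad|u_x-u_y|\le2s. \tag{5}$$

For $\nu\in Q(R)$, put

$$\Phi(R,\nu)=\sum_{\{x,y\}}\nu_x\nu_y\,L(x,y)\,\bigl(|x-y|-\rho_x-\rho_y\bigr).$$

Here and below, $\{x,y\}$ runs over unordered pairs of distinct labels. For active $x,y$,

$$L(x,y)\bigl(|x-y|-\rho_x-\rho_y\bigr)=\frac{|x-y|^2-(\rho_x+\rho_y)^2}{\rho_x\rho_y}=(\Lambda^2-1)e(x,y)+2\Lambda^2-4-2\Lambda^2\langle u_x,u_y\rangle .$$

This equals $-4$ when $x=y$. Sum it over all ordered pairs with weights $\nu_x\nu_y$ and use $\sum\nu_xu_x=0$. The result is

$$\Phi(R,\nu)=\Lambda^2-2+2\sum_x\nu_x^2+(\Lambda^2-1)\sum_{\{x,y\}}\nu_x\nu_y\,e(x,y). \tag{6}$$

Since $J_k^2=2-2/(k+1)$, the Cauchy–Schwarz inequality gives

$$\Lambda>J_k\ \text{ and }\ |\operatorname{supp}\nu|\le k+1\quad\Longrightarrow\quad\Phi(R,\nu)>0. \tag{7}$$

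Let $f$ be an oriented edge of $T$. Delete its interior, and let $T_f$ be the closed component containing its head. Put $S_f=\{x:\pi x\in T_f\}$. Exactly one point $x_f\in S_f$ has its partner outside $S_f$. Put $Y_f=S_f\setminus\{x_f\}$ and

$$V_f(R,\nu)=\sum_{y\in Y_f}\nu_y\Bigl(\nu_{x_f}L(y,x_f)-\sum_{z\notin S_f}\nu_zL(y,z)\Bigr).$$

We say that $f$ *attracts* $(R,\nu)$ if $R\notin T_f$ and $V_f(R,\nu)>0$. This is an open condition on $(R,\nu)$. When it holds, $T_f$ is contained in a branch at $R$.

**Lemma 5.** *If $\nu\in Q(R)$ and $\Phi(R,\nu)>0$, then some oriented edge attracts $(R,\nu)$.*

*Proof.* Subdivide $T$ at $R$ if $R$ is not a node. Orient the edges of the resulting tree away from $R$, and call them *pieces*. The pieces correspond bijectively to the oriented edges $f$ of $T$ with $R\notin T_f$. Let $l_f>0$ be the length of the piece corresponding to $f$.

This piece lies on $[\pi x,\pi y]$ exactly when $S_f$ separates $x$ and $y$. It lies on $[\pi x,\tau_x]=[\pi x,R]\cap[\pi x,\pi\bar x]$ exactly when $x=x_f$.

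Multiply (4) by $w_{xy}=\nu_x\nu_yL(x,y)\ge0$ and sum over unordered pairs:

$$\Phi\le\sum_{f:\,R\notin T_f}l_f\Bigl(\sum_{y\ne x_f}w_{x_fy}-\sum_{y\in S_f,\ z\notin S_f}w_{yz}\Bigr)=\sum_{f:\,R\notin T_f}l_fV_f .$$

So one of these $V_f$ is positive. ∎

**Lemma 6.** *If $\nu\in Q(R)$ and both $f$ and $f'$ attract $(R,\nu)$, then $T_f$ and $T_{f'}$ lie in the same branch at $R$.*

*Proof.* Suppose they do not. Then $S_f$ and $S_{f'}$ are disjoint, and by Lemma 4 every point of one is linked to every point of the other.

Write $x=x_f$, $x'=x_{f'}$, $p=\nu(Y_f)$, $p'=\nu(Y_{f'})$ and $W=X\setminus(S_f\cup S_{f'})$. Since $V_f,V_{f'}>0$, the numbers $\nu_x,\nu_{x'},p,p'$ are positive. We ignore points of weight zero, so all points below are active.

The positive number $V_f/p+V_{f'}/p'$ is the average, over $(y,y')\in Y_f\times Y_{f'}$ with weights $\nu_y\nu_{y'}/(pp')$, of

$$\begin{aligned}&\nu_x\bigl(L(y,x)-L(y',x)\bigr)+\nu_{x'}\bigl(L(y',x')-L(y,x')\bigr)\\&\qquad-\Bigl[(p+p')L(y,y')+\sum_{z\in W}\nu_z\bigl(L(y,z)+L(y',z)\bigr)\Bigr].\end{aligned} \tag{8}$$

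Put $A=\nu_x+\nu_{x'}$, $B=s|\nu_x-\nu_{x'}|$ and $E=E(y,y')$. The first line of (8) is at most

$$AE+(\nu_x-\nu_{x'})(\kappa_y-\kappa_{y'})\le(A+B)E .$$

By the triangle inequality and (5), the square bracket is at least $(1-A)L(y,y')\ge2(1-A)E$.

Now use the balance condition, (5) for $x,x'$, and $s^2<2/3$:

$$(1-A)^2\ge|\nu_xu_x+\nu_{x'}u_{x'}|^2\ge A^2-4s^2\nu_x\nu_{x'}=(1-s^2)A^2+B^2\ge\frac{A^2}3+B^2\ge\frac{(A+B)^2}4 .$$

The last step is $(A-3B)^2\ge0$. Thus $A+B\le2(1-A)$, so (8) is always nonpositive. This is a contradiction. ∎

For $\nu\in Q(R)$ with $\Phi(R,\nu)>0$, let $\beta(R,\nu)$ be the branch containing $T_f$ for all attracting edges $f$. It is well defined by Lemmas 5 and 6. Attraction is an open condition, so for fixed $R$,

$$\beta(R,\cdot)\text{ is constant on every connected subset of }\{\nu\in Q(R):\Phi(R,\nu)>0\}. \tag{9}$$

## 4. All sparse measures give the same direction

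The next lemma is needed only in case (a). It is the only place where $d\ge7$ is used.

**Lemma 7.** *Let $d\ge7$ and $\Lambda>J_d$. Let $F$ be a set of $N=d+2$ active points, and let $\nu\in Q(R)$ be supported in $F$ with $\Phi(R,\nu)\le0$. Let $C$ be a branch containing at most $N/2$ points of $F$, and let $Z$ be the set of points of $F$ not in $C$. Then for all distinct $x,y\in F\setminus Z$,*

$$\nu_xL(y,x)<\sum_{z\in Z}\nu_zL(y,z).$$

*Proof.* Put $m=|Z|$ and $q=\nu(Z)$. We have $N\ge9$ and $m\ge N/2$, so $m\ge5$. Also $\Lambda^2>7/4$, that is, $s^2<4/7$. By (6),

$$\sum_{v\in F}\nu_v^2+\frac38\sum_{\{v,w\}\subset F}\nu_v\nu_w\,e(v,w)<\frac1{N-1}. \tag{10}$$

By Lemma 4, (5) applies to each pair with one point in $Z$ and the other in $F\setminus Z$.

*Step 1: $q>1/3$.* By (10), $\sum_{v\in F}(\nu_v-1/N)^2<1/(N(N-1))$. The vector $\mathbf 1_Z-(m/N)\mathbf 1_F$ has squared norm $m(N-m)/N\le N/4$. Cauchy–Schwarz therefore gives

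$$q>\frac mN-\frac1{2\sqrt{N-1}} .$$

For $N\ge10$ the right side is at least $\frac12-\frac16=\frac13$. For $N=9$ it is at least $\frac59-\frac1{2\sqrt8}>\frac13$.

*Step 2: the vector $\sigma=\sum_{z\in Z}\nu_zu_z$ satisfies $|\sigma|\le s^2q$.* By (5), $\langle u_z,u_v\rangle\ge1-2s^2$ for $z\in Z$ and $v\in F\setminus Z$. Since $\sigma=-\sum_{v\in F\setminus Z}\nu_vu_v$ and $1-q<2q$,

$$|\sigma|^2\le(2s^2-1)\,q(1-q)\le\max(0,\,4s^2-2)\,q^2\le s^4q^2 .$$

The last inequality holds because $t^2-4t+2>0$ for $t\le4/7$.

*Step 3: a lower bound on an average of $L$.* Put

$$\bar\kappa=\frac1q\sum_{z\in Z}\nu_z\kappa_z,\qquad\bar L=\frac1q\sum_{z\in Z}\nu_zL(y,z).$$

For $z\in Z$, the number $E=E(y,z)$ satisfies $|\kappa_y-\kappa_z|\le E\le\kappa_y+\kappa_z$. Hence

$$2\kappa_z(E+\kappa_y-\kappa_z)\ge E^2-(\kappa_y-\kappa_z)^2=(\Lambda^2-1)(\kappa_y^2+\kappa_z^2)+2\kappa_y\kappa_z\bigl(1-\Lambda^2\langle u_y,u_z\rangle\bigr).$$

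Since $E+\kappa_y-\kappa_z=L(y,z)-2\kappa_z$ and $\Lambda^2-1>3/4$, it follows that

$$L(y,z)\ge\tfrac{19}8\kappa_z+\kappa_y\bigl(1-\Lambda^2\langle u_y,u_z\rangle\bigr).$$

By Step 2, the last term has nonnegative $\nu$-average over $Z$. Thus $\bar L\ge\frac{19}8\bar\kappa$.

*Step 4: if the lemma fails, then $\nu_x$ is large.* For $z\in Z$ we have $E(y,x)\le E(y,z)+\kappa_z+\kappa_x$, and so $L(y,x)\le L(y,z)+2\kappa_x$. Put $\theta=\kappa_x/\bar\kappa$. Averaging and using Step 3, we get

$$L(y,x)\le\bar L+2\kappa_x\le\bigl(1+\tfrac{16}{19}\theta\bigr)\bar L .$$

Suppose the conclusion fails, so that $\nu_xL(y,x)\ge q\bar L$. Then

$$\frac{\nu_x}q\ge\frac{19}{19+16\theta}. \tag{11}$$

*Step 5: contradiction.* By convexity of $t\mapsto\kappa_x/t+t/\kappa_x$,

$$\sum_{z\in Z}\nu_ze(x,z)\ge q\,\frac{(\theta-1)^2}{\theta}.$$

So the terms on the left of (10) that involve only points of $Z\cup\{x\}$ add up to at least

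$$\nu_x^2+\frac{q^2}m+\frac38\nu_xq\frac{(\theta-1)^2}\theta=\frac{(\nu_x+q)^2}m+\frac{\nu_xq}m\Bigl[(m-1)\frac{\nu_x}q-2+\frac{3m}8\cdot\frac{(\theta-1)^2}\theta\Bigr].$$

By (11) and $m\ge5$, the square bracket is at least

$$\frac{76}{19+16\theta}-2+\frac{15(\theta-1)^2}{8\theta}=\frac{15\theta(4\theta-5)^2+(149\theta^2-401\theta+285)}{8\theta(19+16\theta)} .$$

This is positive, because $401^2=160801<169860=4\cdot149\cdot285$.

There are $N-1-m\ge1$ other points in $F$, among them $y$. By Cauchy–Schwarz, the left side of (10) is therefore at least

$$\frac{(\nu_x+q)^2}m+\frac{(1-\nu_x-q)^2}{N-1-m}\ge\frac1{N-1}.$$

This contradicts (10). ∎

Call $\nu\in Q(R)$ *sparse* if $|\operatorname{supp}\nu|\le d+1$. By (7), sparse measures have $\Phi>0$ in all three cases of Theorem 1. (In case (c), use $|\operatorname{supp}\nu|\le 2n$.)

The polytope $Q(R)$ is cut out of a nonnegative orthant by $d+1$ linear equations. Hence its vertices are sparse, and each of its edges is supported on a set of at most $d+2$ points.

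**Lemma 8.** *For fixed $R$, the branch $\beta(R,\nu)$ is the same for all sparse $\nu\in Q(R)$.*

*Proof.* If $\nu$ is sparse, the measures in $Q(R)$ supported in $\operatorname{supp}\nu$ form a face on which $\Phi>0$. By (9), $\nu$ gives the same branch as a vertex of this face. The graph of a polytope is connected, so it suffices to compare the two ends of an edge $I$ of $Q(R)$.

If $\Phi>0$ on all of $I$, we are done by (9). By (7), this always happens in cases (b) and (c).

So assume that we are in case (a) and that $\Phi$ vanishes somewhere on $I$. By (7), the union $F$ of the supports of the measures in $I$ has exactly $d+2$ points.

Let $C$ be the branch given by one end of $I$, and let $Z$ be the set of points of $F$ not in $C$. Move from this end along $I$ to the first zero $\nu^*$ of $\Phi$. By (9), all measures before $\nu^*$ give the branch $C$. Hence there are measures $\nu^j\to\nu^*$ in $I$ and a single oriented edge $f$, with $T_f\subset C$, that attracts every $(R,\nu^j)$.

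Since $V_f(R,\nu^j)>0$, the point $x=x_f$ belongs to $F$. After passing to a subsequence, a fixed $y\in Y_f\cap F$ satisfies

$$\nu^j_xL(y,x)>\sum_{z\notin S_f}\nu^j_zL(y,z)\ge\sum_{z\in Z}\nu^j_zL(y,z).$$

In the limit, the conclusion of Lemma 7 fails for $\nu^*$. Therefore $C$ contains more than half of the points of $F$.

The same holds for the branch given by the other end of $I$. So the two branches coincide. ∎

## 5. Proof of Theorem 1

### Upper bounds

Let $\beta(R)$ be the common branch from Lemma 8. It exists for every $R\in T$; in particular, $T$ is not a single node. We claim:

> $(*)$ If $R_j\to R$, then some node $t\in\beta(R)$ lies in $\beta(R_j)$ for infinitely many $j$.

Choose sparse $\nu^j\in Q(R_j)$. A subsequence converges to a sparse $\nu\in Q(R)$. Some $f$ attracts $(R,\nu)$. By openness, $f$ also attracts $(R_j,\nu^j)$ for all large $j$ in the subsequence. The head of $f$ is the required node $t$.

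Let $vw$ be an edge of $T$. For $R$ in its interior, $\beta(R)$ contains exactly one of $v$ and $w$. By $(*)$, this endpoint is a locally constant function of $R$, so it is constant on the interior of the edge. Orient the edge towards it.

Now let $v$ be any node. The branch $\beta(v)$ begins with an edge $vw$. Apply $(*)$ to interior points of this edge that tend to $v$. Every node in $\beta(v)$ is on the $w$-side of the edge, so the edge is oriented from $v$ to $w$.

Thus every node has an outgoing edge. This is impossible, because a finite tree has fewer edges than nodes. The assumption at the end of §2 is therefore false, which proves (a), (b) and (c).

### Lower bounds

Let $v_0,\dots,v_k$ be unit vectors forming a regular simplex in $\mathbb R^k$. Its edge length is $2/J_k$. For every point $o$,

$$\sum_i|v_i-o|\ge\sum_i\langle v_i-o,v_i\rangle=k+1 .$$

Take $k=d$, use each vertex twice, and match the points along the cycle $v_0v_1\cdots v_dv_0$. This matching is max-sum, since each of its edges has the largest possible length. Summing (1) over the matching gives $2(d+1)\le\lambda(d+1)\cdot2/J_d$. Hence $\varphi(d)\ge J_d$ for every $d$. For $d=2$ this is Fingerhut's example.

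Next take $k=2n-1$ and use each vertex once. Every perfect matching is max-sum, and summing (1) gives $2n\le\lambda n\cdot2/J_{2n-1}$. So (c) is optimal when $d\ge 2n-1$. ∎

## 6. Proof of Theorem 2

We work in the finite-dimensional span of the points. By duality for the assignment problem (Egerváry's theorem; see [10, Chapter 17]), there are real numbers $\alpha_i,\gamma_j$ with

$$|a_i-b_j|\le\alpha_i+\gamma_j\quad\text{for all }i,j,\qquad\text{with equality for }i=j.$$

Let $o$ minimize the continuous coercive function

$$G(o)=\max_i\bigl(|a_i-o|-\sqrt2\,\alpha_i\bigr)+\max_j\bigl(|b_j-o|-\sqrt2\,\gamma_j\bigr).$$

If $G(o)\le0$, then taking $i=j$ gives (1) with $\lambda=\sqrt2$.

Suppose $G(o)>0$. Let $I$ and $K$ be the sets of indices attaining the first and second maximum. For $i\in I$ and $j\in K$,

$$2|a_i-o|^2+2|b_j-o|^2\ge\bigl(|a_i-o|+|b_j-o|\bigr)^2>2|a_i-b_j|^2 .$$

Hence $\langle a_i-o,b_j-o\rangle>0$. So the unit vectors $u_i$ and $v_j$ in the directions $a_i-o$ and $b_j-o$ are defined, and $\langle u_i,v_j\rangle>0$ on $I\times K$.

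By minimality of $o$, the origin lies in the convex hull of $\{u_i+v_j:i\in I,\ j\in K\}$. Thus some $p\in\operatorname{conv}\{u_i:i\in I\}$ has $-p\in\operatorname{conv}\{v_j:j\in K\}$. This gives $\langle p,-p\rangle>0$, a contradiction.

For optimality, colour the vertices of a unit square alternately red and blue. Each red–blue matching has length $2$, while the distances from any point to the four vertices sum to at least $2\sqrt2$. ∎

## 7. Proof of Theorem 3

Take

$$a_\pm=(\pm15,0,0),\qquad b_\pm=(0,20,\pm1),\qquad c_\pm=(0,155,\pm599).$$

The distances are as follows.

* $|a_+-a_-|=30$, $|b_+-b_-|=2$ and $|c_+-c_-|=1198$.
* Every $ab$ distance is $\sqrt{626}<26$.
* Every $ac$ distance is $\sqrt{383051}<619$.
* $|b_+-c_-|=|b_--c_+|=615$, and the other two $bc$ distances are smaller.

The matching $M=\{a_+a_-,\ b_+c_-,\ b_-c_+\}$ has length $1260$. The other fourteen perfect matchings are shorter:

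| Type | Number | Length |
|---|---|---|
| $aa,\ bc,\ bc$ (other than $M$) | 1 | $<30+615+615=1260$ |
| $ab,\ ac,\ bc$ | 8 | $<26+619+615=1260$ |
| $ab,\ ab,\ cc$ | 2 | $<1250$ |
| $ac,\ ac,\ bb$ | 2 | $<1240$ |
| $aa,\ bb,\ cc$ | 1 | $1230$ |

So $M$ is the unique max-sum matching.

A point $p$ lies in the closed ball with diameter $xy$ exactly when $\langle p-x,p-y\rangle\le0$. If $p=(p_1,p_2,p_3)$ lies in the ball with diameter $a_+a_-$, then $p_2\le15$. Therefore

$$\begin{aligned}\langle p-b_+,p-c_-\rangle+\langle p-b_-,p-c_+\rangle&=2\bigl(p_1^2+p_3^2+(20-p_2)(155-p_2)-599\bigr)\\&\ge2(5\cdot140-599)>0 .\end{aligned}$$

Hence $p$ lies outside at least one of the other two balls. ∎
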